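\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\normalfont(\roman{enumi})}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{A Short Proof of the Chalykh--Ryan Isomorphism\\ for DAHAs of Type $C^\vee C_n$}
\author{Claude}
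\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Chalykh and Ryan identified the spherical double affine Hecke algebra of type $C^\vee C_n$, for $q=1$ and generic parameters, with the coordinate ring of a character variety of the four-punctured sphere. We give a shorter and more elementary proof. The two algebras are placed in one field, where they are finite over a common subalgebra; one inclusion then comes from normality and the other from Cramer's rule. A lemma on rank-one matrices supplies the finiteness and removes the need for the connectedness theorem for character varieties.
\end{abstract}

\section{Introduction}

The spherical subalgebra of a double affine Hecke algebra (DAHA), or of a rational Cherednik algebra, is commutative at the classical level, and in good cases its spectrum is a space of matrices. For the rational Cherednik algebra of $S_n$, P.~Etingof and V.~Ginzburg \cite{EG} found the Calogero--Moser space of G.~Wilson \cite{Wil}. For the DAHA of type $\GL_n$, A.~Oblomkov \cite{Obl} found a character variety of the punctured torus. Etingof, Gan and Oblomkov \cite[Conjecture 5.1.1]{EGO} predicted that their generalised DAHAs lead in the same way to punctured spheres. The case $\widetilde D_4$, which is the DAHA of type $C^\vee C_n$, was settled by O.~Chalykh and B.~Ryan \cite{CR}; see also \cite{Rya}.

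Their result is as follows. Fix $n\ge1$ and $\boldsymbol\tau=(k_0,k_n,t,u_0,u_n)\in(\C^*)^5$. As in \cite{CR}, we say that $\boldsymbol\tau$ is \emph{generic} if no non-trivial Laurent monomial in its five entries equals $1$. We assume this throughout. Let $C_i\subset\GL_{2n}(\C)$ be the conjugacy class of $\Lambda_i$, where
\begin{equation}\label{eq:classes}
\begin{aligned}
\Lambda_1&=\diag(-k_0^{-1}I_n,\ k_0I_n), &\qquad \Lambda_2&=\diag(-u_0^{-1}I_n,\ u_0I_n),\\
\Lambda_3&=\diag(-u_n^{-1}I_n,\ u_nI_n), & \Lambda_4&=\diag(-k_n^{-1}I_n,\ k_nt^{-2}I_{n-1},\ k_nt^{2n-2}),
\end{aligned}
\end{equation}
and put
\[
\mathfrak R_n=\{(A_1,A_2,A_3,A_4): A_i\in C_i,\ A_1A_2A_3A_4=1\},\qquad
\mathcal M_n=\mathfrak R_n/\!\!/\GL_{2n}(\C).
\]

\begin{theorem}[{\cite[Theorem 1.4]{CR}}]\label{thm:main}
Let $\mathcal H$ be the DAHA of type $C^\vee C_n$ with $q=1$ and generic $\boldsymbol\tau$, and let $e$ be its Hecke symmetriser. Then $e\mathcal He\cong\C[\mathcal M_n]$.
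\end{theorem}

The only earlier proof known to us is that of \cite{CR}, which adapts the strategy of \cite{Obl}. It obtains the irreducibility of $\mathcal M_n$ from the connectedness theorem of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}, which rests on counting points over finite fields. It constructs a chart from the Lax matrices of \cite{Cha}, and finds the image of the chart using multiplicative preprojective algebras and rigid Deligne--Simpson problems. The duality of the DAHA gives a second chart. Finally, the isomorphism is extended across codimension two, using Oblomkov's theorem that $e\mathcal He$ is normal.

The proof below uses none of these results. Its new ingredient is a direct argument that the characteristic polynomials of $X=A_1A_2$ and $Y=A_4A_1$ define a finite map $\mathcal M_n\to\C^{2n}$ (Proposition \ref{prop:finite}). Hence the locus where $X$ has generic spectrum is dense, and on this locus the matrix equations can be solved by linear algebra. This shows that $\mathcal M_n$ is irreducible and places $e\mathcal He$ in its function field. The spherical subalgebra is integral over $\C[\mathcal M_n]$ by the PBW property, so it is contained in $\C[\mathcal M_n]$. Cramer's rule gives the reverse inclusion. Apart from textbook algebra and invariant theory, we quote only the foundational facts about $\mathcal H$ listed in Theorem \ref{thm:standard}. These include the Basic Representation, so the method does not reach the generalised DAHAs of type $\widetilde E$.

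Several ideas are borrowed. The passage from modules to matrices is that of \cite{EG,Obl,EGO}, and the chart is the first chart of \cite{CR}. The determinant and smoothness arguments in \S\ref{sec:general} are standard, cf.\ \cite[\S2.1]{Obl} and \cite[Proposition 5.2.8]{EGO}. Solving a rank-one equation in an eigenbasis of $X$ follows \cite{Wil} and \cite[\S2.2]{Obl}. The ``kernel or image'' alternative in Lemma \ref{lem:rankone} is adapted from the classical proof that two matrices with a rank-one commutator can be triangularised simultaneously \cite{Laf,Gur,CLR}, a fact also used in \cite{EG}. The functions $\mathbf wa\mathbf v$ of Section \ref{sec:iso} occur in \cite{BCE} and in \cite[\S6.1]{CR}, where they serve to quantise the isomorphism once it is known.

\subsection*{Structure of the Paper}

Section \ref{sec:daha} collects what we need about the DAHA. Section \ref{sec:variety} is independent of it and proves the finiteness result. In Section \ref{sec:chart}, we construct the chart and show that it is dense. Theorem \ref{thm:main} is proved in Section \ref{sec:iso}, in the more precise form of Theorem \ref{thm:precise}.

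\section{The DAHA at the Classical Level}\label{sec:daha}

We write $\overline a=a-a^{-1}$ for a scalar $a$, and use throughout the constants
\[
\lambda=k_nt^{2n-2},\qquad \kappa=k_nt^{-1}-k_n^{-1}t,\qquad
\gamma=(k_n+\lambda^{-1})(1+t^2+\dots+t^{2n-2}).
\]
The equation $tz-t^{-1}z^{-1}=\kappa$ has the two distinct roots $-k_n^{-1}$ and $k_nt^{-2}$, while
\begin{equation}\label{eq:constants}
t\lambda-t^{-1}\lambda^{-1}-\kappa=\overline t\gamma\ne0 .
\end{equation}

\subsection{The DAHA}

Put $\tau_0=k_0$, $\tau_n=k_n$ and $\tau_i=t$ for $0<i<n$.

\begin{definition}[\cite{Sah}, with $q=1$]
The $\C$-algebra $\mathcal H$ has invertible generators $T_0,\dots,T_n$ and pairwise commuting invertible generators $X_1,\dots,X_n$, with the following relations.
\begin{enumerate}
\item The $T_i$ satisfy the braid relations of type $\widetilde C_n$ (none if $n=1$), and $T_i-T_i^{-1}=\overline\tau_i$.
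\item $T_iX_j=X_jT_i$ for $j\neq i,i+1$, and $T_iX_iT_i=X_{i+1}$ for $0<i<n$.
\item $T_0^\vee=T_0^{-1}X_1$ and $T_n^\vee=X_n^{-1}T_n^{-1}$ satisfy $T_i^\vee-(T_i^\vee)^{-1}=\overline u_i$ for $i=0,n$.
\end{enumerate}
\end{definition}

Let $W=\langle s_1,\dots,s_n\rangle$ be the group of signed permutations of $\{\pm1,\dots,\pm n\}$. Here $s_i$ exchanges $i$ and $i+1$ for $i<n$, and $s_n$ changes the sign of $n$. The sign change of $1$ has the reduced expression
\begin{equation}\label{eq:sigma}
\sigma=s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1 .
\end{equation}
The finite Hecke algebra $H_n=\langle T_1,\dots,T_n\rangle$ has the usual basis $T_w$, $w\in W$, and the character $\chi:T_i\mapsto\tau_i$. Its symmetriser is the idempotent
\[
e=\Big(\sum_{w\in W}\chi(T_w)^2\Big)^{-1}\sum_{w\in W}\chi(T_w)T_w .
\]
On any module, $e$ projects onto the common kernel of the $T_i-\tau_i$, $1\le i\le n$. We write $e'$ for the symmetriser of $W'=\langle s_2,\dots,s_n\rangle$, the stabiliser of $1$, and $\mathcal B=e\mathcal He$ for the spherical subalgebra.

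\subsection{The Basic Representation}

Let $K=\C(X_1,\dots,X_n,P_1,\dots,P_n)$, with $W$ permuting and inverting the pairs $(X_i,P_i)$. Define the operator $s_0=P_1^{-1}\sigma$ on $K$ and the functions
\begin{gather*}
c_0(X_1)=\frac{(1-k_0u_0X_1^{-1})(1+k_0u_0^{-1}X_1^{-1})}{k_0(1-X_1^{-2})},\qquad
c_n(X_n)=\frac{(1-k_nu_nX_n)(1+k_nu_n^{-1}X_n)}{k_n(1-X_n^{2})},\\
c_i=\frac{t^{-1}-tX_iX_{i+1}^{-1}}{1-X_iX_{i+1}^{-1}}\qquad(0<i<n).
\end{gather*}
In $\mathcal H$, put $Y_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1}$.

\begin{theorem}[{\cite[\S3]{Sah}, \cite[\S3]{Lus}; for $q=1$ see \cite[Theorem 3.1]{Sto}}]\label{thm:standard}\leavevmode
\begin{enumerate}
\item \emph{(Basic Representation)} The algebra $\mathcal H$ acts faithfully on $K$, with $X_j$ acting by multiplication and $T_i$ by $\tau_i+c_i(s_i-1)$.
\item \emph{(PBW property)} The $Y_i$ commute, and the elements $\bX^\alpha\bY^\beta T_w$, with $\alpha,\beta\in\mathbb Z^n$ and $w\in W$, form a basis of $\mathcal H$.
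\item \emph{(Bernstein--Lusztig relation)} Let $W$ permute and invert the $Y_j$. For $f\in\C[\bY^{\pm1}]$ and $1\le i\le n$,
\[
T_if-s_i(f)T_i=b_i\,(f-s_i(f)),\qquad
b_i=\frac{\overline t}{1-Y_{i+1}Y_i^{-1}}\ \ (i<n),\quad b_n=\frac{\overline k_n+\overline k_0Y_n^{-1}}{1-Y_n^{-2}}.
\]
\end{enumerate}
\end{theorem}

Part (i) is usually stated as an embedding of $\mathcal H$ into difference-reflection operators. For $q=1$ these lie in $K\rtimes W$, which acts faithfully on $K$ because distinct field automorphisms are linearly independent.

\begin{corollary}\label{cor:spherical}\leavevmode
\begin{enumerate}
\item The map $h\mapsto h(1)$ embeds the algebra $\mathcal B$ into the field $K^W$.
\item The map $f\mapsto fe$ embeds each of $\C[\bX^{\pm1}]^W$ and $\C[\bY^{\pm1}]^W$ into $\mathcal B$, and $\mathcal B$ is a finite module over the subalgebra $\mathcal R$ generated by the two images.
\item $e\,\C[\bY^{\pm1}]\,e=\C[\bY^{\pm1}]^We$.
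\end{enumerate}
\end{corollary}

\begin{proof}
(i) The action on $K$ is faithful and $K^W$-linear, and $eK=K^W$. So $\mathcal B$ acts faithfully on a line over $K^W$.

(ii) Both rings of invariants commute with $e$, by parts (i) and (iii) of the theorem. By part (ii), the two maps are injective and $\mathcal B=e\,\C[\bX^{\pm1}]\,\C[\bY^{\pm1}]\,e$. Each Laurent polynomial ring is finite over its $W$-invariants, and $\mathcal B$ is commutative, which gives the finiteness.

(iii) By the Bernstein--Lusztig relation, $\C[\bY^{\pm1}]e$ is an $H_n$-module in which $(T_i-\tau_i)fe=(b_i-\tau_i)(f-s_i(f))e$. This vanishes exactly when $s_i(f)=f$.
\end{proof}

From now on we regard $\mathcal R\subseteq\mathcal B$ as subalgebras of $K^W$.

\subsection{Four Elements of the DAHA}

Following \cite{EGO}, in the conventions of \cite{CR}, put
\[
Z_1=T_0,\qquad Z_2=T_0^\vee,\qquad Z_3=X_1^{-1}T_\sigma^{-1},\qquad Z_4=T_\sigma .
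\]
Then $Z_1Z_2=X_1$, $Z_4Z_1=Y_1$ and $Z_1Z_2Z_3Z_4=1$. The relations $T_iX_iT_i=X_{i+1}$ show that $Z_3$ is the conjugate of $T_n^\vee$ by $T_1\cdots T_{n-1}$, so $Z_3-Z_3^{-1}=\overline u_n$. The identity below is \cite[Lemma 4.10]{CR}; we prove it inside the finite Hecke algebra.

\begin{lemma}\label{lem:Z}
The $Z_i$ commute with $e'$, and $(tZ_4-t^{-1}Z_4^{-1}-\kappa)e'=\overline t\gamma e$.
\end{lemma}

\begin{proof}
The element $\sigma$ commutes with $W'$ and is the shortest element of $\sigma W'$. Hence $T_\sigma$ commutes with $T_2,\dots,T_n$. So do $T_0$ and $X_1$, which proves the first claim.

For the second, it suffices to show that
\[
h=(tZ_4-t^{-1}Z_4^{-1})e'-\overline t\gamma e
\]
is a multiple of $e'$, since $\chi(h)=\kappa$ by \eqref{eq:constants}. For $n=1$ this is clear from $\gamma e=T_1+k_1^{-1}$, so let $n\geq2$.

Put $\ell=2n-1$ and let $w_j$, $0\le j\le\ell$, be the product of the last $j$ letters of \eqref{eq:sigma}. These are the shortest representatives of $W/W'$, so the elements $f_j=T_{w_j}e'$ form a basis of $H_ne'$. We have $T_if_j=f_{j+1}$ if $s_iw_j=w_{j+1}$; otherwise $T_if_j$ lies in the span of $f_0,\dots,f_j$. Therefore, with dots standing for combinations of $f_0,\dots,f_{\ell-2}$,
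\[
Z_4e'=f_\ell,\qquad Z_4^{-1}e'=f_\ell-\overline tf_{\ell-1}+\cdots,\qquad
\gamma e=\lambda^{-1}\sum_j\chi(T_{w_j})f_j=f_\ell+t^{-1}f_{\ell-1}+\cdots .
\]
To get the second formula, expand $Z_4^{-1}$ as a product of factors $T_i-\overline\tau_i$: the only subword of \eqref{eq:sigma} which spells $w_{\ell-1}$ omits the first letter. In the third, the sum is a multiple of $e$, and the multiple is found by applying $\chi$.

There are three double cosets of $W'$ in $W$, so the independent elements $e'$, $Z_4e'$, $e$ span $e'H_ne'$. The element $h$ lies in this space and involves neither $f_{\ell}$ nor $f_{\ell-1}$. Hence it is a multiple of $e'$.
\end{proof}

\section{The Character Variety}\label{sec:variety}

Write $G=\GL_{2n}(\C)$. We use the first fundamental theorem of invariant theory \cite{Pro}: the invariant functions on a closed $G$-stable set of tuples of matrices are generated by traces of words. It applies to $\mathfrak R_n$, because semi-simple conjugacy classes are closed.

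On $\mathfrak R_n$ we put $X=A_1A_2$ and $Y=A_4A_1=(A_2A_3)^{-1}$. By \eqref{eq:classes} and \eqref{eq:constants},
\begin{gather}
A_1-A_1^{-1}=\overline k_0,\qquad A_2-A_2^{-1}=\overline u_0,\qquad A_3-A_3^{-1}=\overline u_n,\label{eq:quadratic}\\
tA_4-t^{-1}A_4^{-1}-\kappa=\mathbf v\mathbf w,\qquad A_4\mathbf v=\lambda\mathbf v,\label{eq:vw}
\end{gather}
for a non-zero column $\mathbf v$ and a non-zero row $\mathbf w$.

\subsection{First Properties}\label{sec:general}

\begin{lemma}\label{lem:det}
Let $A_1,\dots,A_4$ be diagonalisable operators on a finite-dimensional space $U$, with $A_1A_2A_3A_4=1$. Suppose that \eqref{eq:quadratic} holds, and that the spectrum of $A_4$ consists of $-k_n^{-1}$, $k_nt^{-2}$, $\lambda$ with multiplicities $r,s,m\ge0$. Then each $A_i$ is conjugate to the direct sum of $m$ copies of $\Lambda_i$. In particular, $\dim U=2nm$.
\end{lemma}

\begin{proof}
Taking determinants gives $k_0^{a_1}u_0^{a_2}u_n^{a_3}k_n^{s+m-r}t^{2(n-1)m-2s}=\pm1$, where $a_i$ is the difference of the two multiplicities of $A_i$. After squaring, genericity shows that all five exponents vanish. Thus $a_i=0$, $s=(n-1)m$ and $r=nm$.
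\end{proof}

\begin{proposition}\label{prop:normal}
Every tuple in $\mathfrak R_n$ acts irreducibly on $\C^{2n}$, and the points of $\mathcal M_n$ are the $G$-orbits in $\mathfrak R_n$. The variety $\mathcal M_n$ is normal, and each of its irreducible components has dimension $2n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:det}, the dimension of an invariant subspace is divisible by $2n$. This proves irreducibility. All orbits thus have dimension $4n^2-1$, so all are closed.

Consider the product map $C_1\times\dots\times C_4\to\SL_{2n}(\C)$ at a point of $\mathfrak R_n$, and put $g_i=A_1\cdots A_{i-1}$. The image of its differential is spanned by the matrices $g_i(\xi-A_i\xi A_i^{-1})g_i^{-1}$. If $\eta$ is orthogonal to all of them under the trace form, then $g_i^{-1}\eta g_i$ commutes with $A_i$ for each $i$. By induction on $i$, the matrix $\eta$ commutes with every $A_i$, and so is scalar. Hence the map is a submersion along $\mathfrak R_n$, which is therefore smooth of pure dimension
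\[
3\cdot2n^2+(2n^2+2n-2)-(4n^2-1)=(4n^2-1)+2n .
\]
The remaining claims follow, since taking invariants preserves normality.
\end{proof}

Write $\Delta_M(z)=\det(z-M)$. Let $\mathcal P\cong(\C^*)^n/W\cong\C^n$ be the space of polynomials $\prod_{i=1}^n(z-x_i)(z-x_i^{-1})$, that is, of monic palindromic polynomials of degree $2n$.

\begin{lemma}\label{lem:palindromic}
On $\mathfrak R_n$, we have $\Delta_X=\Delta_{X^{-1}}\in\mathcal P$ and $\Delta_Y=\Delta_{Y^{-1}}\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $(A_1,A_2)\in C_1\times C_2$ and $J=A_1A_2-A_2A_1$. The quadratic relations give $JA_i=-A_i^{-1}J$ for $i=1,2$. If $J$ is invertible, then $JXJ^{-1}=(A_2A_1)^{-1}$, so $\Delta_X=\Delta_{X^{-1}}$. Direct sums of $2\times2$ blocks show that $J$ is invertible on a non-empty open subset of the irreducible variety $C_1\times C_2$. Hence $\Delta_X=\Delta_{X^{-1}}$ everywhere. As $\det X=1$, this polynomial is palindromic. The same argument applies to $Y^{-1}=A_2A_3$.
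\end{proof}

\subsection{Finiteness of the Spectral Map}

We shall let $A_3$ tend to infinity with $A_1$ and $A_2$ bounded. The next lemma describes the possible leading terms $D$ of $A_3$.

\begin{lemma}\label{lem:rankone}
Let $A_1,A_2,D$ act on a finite-dimensional space $U$, with $A_1,A_2$ satisfying their relations in \eqref{eq:quadratic}, and put $X=A_1A_2$. Suppose that
\[
D^2=0,\qquad A_2D\ \text{is nilpotent},\qquad \rank(tDX^{-1}-t^{-1}XD)\le1 .
\]
Then $D$ acts by zero on every composition factor of $U$ under $A_1,A_2,D$. In particular, every word in these operators which contains $D$ has trace zero.
\end{lemma}

\begin{proof}
The hypotheses pass to subquotients, so suppose that $U$ is irreducible and $D\ne0$. Put $T=A_2$ and $M=tDX^{-1}-t^{-1}XD$. The quadratic relations read
\begin{equation}\label{eq:XT}
T^{-1}=T-\overline u_0,\qquad XT^{-1}-TX^{-1}=\overline k_0 .
\end{equation}
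The nilpotent operator $DT$ preserves the non-zero space $\im D$, and so is neither injective nor surjective on it.

Suppose first that $M$ vanishes on $\ker D$. Then $\ker D$ is stable under $X^{-1}$, and hence under $X$. The space $U_1=\ker D\cap\ker DT$ is non-zero, because $\im D\subseteq\ker D$. It is killed by $D$ and stable under $T^{\pm1}$. It is also stable under $X^{-1}$, since for $\xi\in U_1$ we have $DX^{-1}\xi=0$ and
\[
DTX^{-1}\xi=DXT^{-1}\xi-\overline k_0D\xi=0 .
\]
So $U_1=U$, contradicting $D\neq0$.

Otherwise $M$ has rank one, and $\im M=M(\ker D)\subseteq\im D$. The identity $XD=t^2DX^{-1}-tM$ then shows that $\im D$ is stable under $X$, and hence under $X^{-1}$. The non-zero space
\[
U_2=\im D+T\im D=\im D+T^{-1}\im D
\]
is stable under $D$ and $T$, and also under $X$ by \eqref{eq:XT}. So $U_2=U$. Applying $D$ gives $\im D=DT(\im D)$, again a contradiction.
\end{proof}

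\begin{proposition}\label{prop:finite}
The morphism $\pi=(\Delta_X,\Delta_Y):\mathcal M_n\to\mathcal P\times\mathcal P$ is finite.
\end{proposition}

\begin{proof}
We use Hilbert's null-cone argument. Let $\widehat{\mathfrak R}\subset C_1\times C_2\times\Mat_{2n}(\C)\times\C$ be the closure of the set of points
\[
(A_1,A_2,D,\varepsilon)=(A_1,A_2,\varepsilon A_3,\varepsilon),\qquad (A_1,\dots,A_4)\in\mathfrak R_n,\quad\varepsilon\in\C .
\]
Since $A_4=(A_3-\overline u_n)X^{-1}$ and $A_4^{-1}=XA_3$, the relations \eqref{eq:quadratic} and \eqref{eq:vw} imply that on $\widehat{\mathfrak R}$
\begin{equation}\label{eq:cone}
D^2=\varepsilon\overline u_nD+\varepsilon^2,\qquad
\rank\big(tDX^{-1}-t^{-1}XD-\varepsilon(t\overline u_nX^{-1}+\kappa)\big)\le1 .
\end{equation}

The finitely generated algebra $S=\C[\widehat{\mathfrak R}]^G$ is graded by the degree in $(D,\varepsilon)$. It is generated by $\varepsilon$ and the traces of words in $A_1,A_2,D$. By the quadratic relations and cyclicity of the trace, $S_0$ is generated by the functions $\tr X^k$.

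Let $I\subset S$ be the ideal generated by $\varepsilon$ and $y_k=\tr\big((A_2D)^k\big)$, $1\le k\le2n$. At a zero of $I$ in $\widehat{\mathfrak R}$, the hypotheses of Lemma \ref{lem:rankone} hold by \eqref{eq:cone}, so all homogeneous elements of $S$ of positive degree vanish there. As $\widehat{\mathfrak R}\to\widehat{\mathfrak R}/\!\!/G$ is onto, the Nullstellensatz gives $S_d\subseteq I$ for all large $d$. Each $S_d$ is a finite $S_0$-module. Induction on $d$ now shows that $S$ is a finite module over $S_0[\varepsilon,y_1,\dots,y_{2n}]$.

Setting $\varepsilon=1$ and $D=A_3$ maps $S$ onto $\C[\mathcal M_n]$. It maps $S_0[\varepsilon,y_1,\dots,y_{2n}]$ into the algebra generated by the $\tr X^k$ and $\tr Y^{-k}$, which is $\pi^*\C[\mathcal P\times\mathcal P]$ by Lemma \ref{lem:palindromic}.
\end{proof}

\section{A Dense Chart on the Character Variety}\label{sec:chart}

\subsection{From Modules to Matrices}

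For $x,p\in(\C^*)^n$, put $x_{i+n}=x_i^{-1}$ and $p_{i+n}=p_i^{-1}$, with indices read modulo $2n$. Let $\Omega\subset(\C^*)^n$ be the non-empty $W$-stable open set where $x_1,\dots,x_{2n}$ are distinct and, for all $1\le i,j\le 2n$,
\begin{equation}\label{eq:Omega}
x_ix_j\ne t^2,\qquad c_0(x_i)c_n(x_i)\neq0,\qquad \alpha\beta x_i\ne1 ,
\end{equation}
where $\alpha$ and $\beta$ run over the eigenvalues of $\Lambda_3$ and $\Lambda_4$ respectively. Put $\mathcal U=\Omega\times(\C^*)^n$. The group $W$ acts freely on $\mathcal U$, and the functions $c_0,\dots,c_n$ have neither zeros nor poles there.

For $(x,p)\in\mathcal U$, the formulae of the Basic Representation make the space $L$ of functions on the orbit $W(x,p)$ into an $\mathcal H$-module. Since $T_i-\tau_i=c_i(s_i-1)$, the subspace $eL$ consists of the constants, and $e'L$ of the $W'$-invariant functions. The $W'$-orbits in $W(x,p)$ are labelled by the value $(x_i,p_i)$ of $(X_1,P_1)$, with $1\le i\le2n$. This identifies $e'L$ with $\C^{2n}$.

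Let $A_i(x,p)$ be the matrix of $Z_i$ on $e'L$; its entries are regular on $\mathcal U$. These matrices have product $1$ and satisfy \eqref{eq:quadratic}. The element $Z_4$ acts by $\lambda$ on the line $eL$. By Lemma \ref{lem:Z}, it satisfies $tZ_4-t^{-1}Z_4^{-1}=\kappa$ on the complement $(e'-e)L$. So Lemma \ref{lem:det} applies with $m=1$, and the tuple lies in $\mathfrak R_n$. As $L$ depends only on the orbit, we obtain a morphism
\[
\Upsilon:\mathcal U/W\to\mathcal M_n .
\]
For this tuple, $\mathbf v\mathbf w$ is the matrix of $\overline t\gamma e$. Thus we have
\begin{equation}\label{eq:gauge}
X=\diag(x_1,\dots,x_{2n}),\qquad \mathbf v=(1,\dots,1)^T,
\end{equation}
after rescaling $\mathbf v$ and $\mathbf w$. The only other entries we need are read off from $T_0=k_0+c_0(P_1^{-1}\sigma-1)$:
\begin{equation}\label{eq:A1}
A_1(x,p)_{i,i+n}=c_0(x_i)p_i^{-1},\qquad 1\le i\le2n .
\end{equation}

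\subsection{The Normal Form}

\begin{proposition}[{cf.\ \cite[Proposition 5.3]{CR}}]\label{prop:form}
Let $x\in\Omega$. A tuple in $\mathfrak R_n$ with $\Delta_X(z)=\prod_{i=1}^{2n}(z-x_i)$ is conjugate to $(A_i(x,p))_i$ for exactly one $p\in(\C^*)^n$.
\end{proposition}

\begin{proof}
Conjugate so that $X=\diag(x_1,\dots,x_{2n})$. The quadratic relation for $A_3=X^{-1}A_4^{-1}$ says that $A_4^{-1}=XA_4X+\overline u_nX$. Hence \eqref{eq:vw} becomes
\begin{equation}\label{eq:A4}
(t-t^{-1}x_ix_j)(A_4)_{ij}=(\kappa+t^{-1}\overline u_nx_i)\delta_{ij}+\mathbf v_i\mathbf w_j .
\end{equation}
If $\mathbf v_i=0$, then the $i$-th coordinate row vector is a left eigenvector of $A_4$ and $X$, and so of $A_3$. As $XA_3A_4=1$, this contradicts the last condition in \eqref{eq:Omega}. So all $\mathbf v_i$ are non-zero. Conjugating by a diagonal matrix, unique up to a scalar, we reach \eqref{eq:gauge}. Thus the orbit contains exactly one tuple satisfying \eqref{eq:gauge}, and we work with that tuple.

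By \eqref{eq:A4}, the equation $A_4\mathbf v=\lambda\mathbf v$ now reads
\[
\sum_{j=1}^{2n}\frac{\mathbf w_j}{t-t^{-1}x_ix_j}=\lambda-\frac{\kappa+t^{-1}\overline u_nx_i}{t-t^{-1}x_i^2},\qquad 1\le i\le 2n .
\]
Up to rescaling its columns, the matrix of this system is the Cauchy matrix $\big((t^2x_j^{-1}-x_i)^{-1}\big)$, which is invertible. So $x$ determines $\mathbf w$, and with it $A_4$ and $A_3$.

The quadratic relation for $A_2=A_1^{-1}X=(A_1-\overline k_0)X$ says that
\[
(x_j-x_i^{-1})(A_1)_{ij}=(\overline u_0+\overline k_0x_i)\delta_{ij}.
\]
Hence $(A_1)_{ij}=0$ unless $j=i$ or $j=i+n$, and $x$ determines the diagonal entries. By the $(i,i)$ entry of $A_1^2=\overline k_0A_1+1$, it also determines the products $(A_1)_{i,i+n}(A_1)_{i+n,i}$.

All of this applies to the tuples $(A_i(x,p))_i$ as well. By \eqref{eq:A1}, the products just mentioned therefore equal $c_0(x_i)c_0(x_i^{-1})\ne0$. So $A_1=A_1(x,p)$ for exactly one $p$, and for this $p$ the other three matrices agree too.
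\end{proof}

\begin{corollary}\label{cor:birational}
The variety $\mathcal M_n$ is irreducible, and $\Upsilon^*$ identifies its function field with $K^W$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:form}, $\Upsilon$ maps the irreducible variety $\mathcal U/W$ bijectively onto the open set $\pi^{-1}((\Omega/W)\times\mathcal P)$. Every irreducible component of $\mathcal M_n$ has dimension $2n$, so the finite map $\pi$ sends it onto $\mathcal P\times\mathcal P$. Thus our open set meets every component, and $\mathcal M_n$ is irreducible. An injective dominant morphism of irreducible complex varieties is birational.
\end{proof}

\section{The Isomorphism}\label{sec:iso}

Put $\mathcal O=\Upsilon^*\C[\mathcal M_n]\cong\C[\mathcal M_n]$. Both $\mathcal O$ and $\mathcal B$ are now subalgebras of $K^W$. For a word $a$ in four letters, consider the function
\[
\langle a\rangle=(\overline t\gamma)^{-1}\,\mathbf w\,a(A_1,\dots,A_4)\,\mathbf v
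\]
on $\mathfrak R_n$. It is a multiple of $\tr(\mathbf v\mathbf wa)$, so it is regular and invariant by \eqref{eq:vw}. At $\Upsilon(x,p)$, the matrix $(\overline t\gamma)^{-1}\mathbf v\mathbf w$ is the projection $e$ onto the constants, so $\langle a\rangle$ is the scalar by which $ea(Z_1,\dots,Z_4)e$ acts on them. In other words,
\begin{equation}\label{eq:bracket}
\langle a\rangle=e\,a(Z_1,\dots,Z_4)\,e\ \in\ \mathcal O\cap\mathcal B .
\end{equation}

\begin{lemma}\label{lem:R}
The coefficients of $\Delta_X$ and $\Delta_Y$ generate the subalgebra $\mathcal R$ of Corollary \ref{cor:spherical}.
\end{lemma}

\begin{proof}
By \eqref{eq:gauge}, $\Delta_X(z)=\prod_{i=1}^n(z-X_i)(z-X_i^{-1})$, whose coefficients generate $\C[\bX^{\pm1}]^W$. Likewise, the coefficients of $\psi(z)=\prod_{i=1}^n(z-Y_i)(z-Y_i^{-1})$ generate $\C[\bY^{\pm1}]^W$. We identify this ring with its image in $\mathcal B$ and show that $\Delta_Y=\psi$.

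By \eqref{eq:bracket} and Corollary \ref{cor:spherical}(iii), the series
\[
g(z)=\sum_{k\ge0}\langle Y^k\rangle z^{-k-1}=\sum_{k\ge0}(eY_1^ke)z^{-k-1}
\]
has coefficients in $\C[\bY^{\pm1}]^W$. Since $\psi(Y_1)=0$, the product $\psi g$ is a polynomial, monic of degree $2n-1$. The polynomial $\psi$ is irreducible over $\C(\bY)^W$, because $W$ permutes its roots transitively. So $\psi$ and $\psi g$ are coprime, and they remain so over the larger field $K^W$. On the other hand, $\Delta_Yg$ is a polynomial by the Cayley--Hamilton theorem. Hence $\psi$ divides $\Delta_Y$, and both are monic of degree $2n$.
\end{proof}

\begin{theorem}\label{thm:precise}
The subalgebras $\mathcal B$ and $\mathcal O$ of $K^W$ coincide. Thus $\Upsilon^*$ is an isomorphism $\C[\mathcal M_n]\to e\mathcal He$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:spherical}(ii), Proposition \ref{prop:finite} and Lemma \ref{lem:R}, both algebras contain $\mathcal R$ and are finite over it. By Proposition \ref{prop:normal} and Corollary \ref{cor:birational}, $\mathcal O$ is integrally closed in $K^W$. Hence $\mathcal B\subseteq\mathcal O$, and this extension is integral.

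For the reverse inclusion, we must show that $\tr a\in\mathcal B$ for every word $a$ in the $A_i$. Choose words $a_1,\dots,a_{2n}$ and $a'_1,\dots,a'_{2n}$. Let $V$ be the matrix with columns $a_j\mathbf v$, and $V'$ the matrix with rows $\mathbf wa'_i$. By \eqref{eq:bracket}, the entries of $V'V$ and $V'aV$ lie in $\mathcal B$. Therefore $\det(V'V)\in\mathcal B$, and Cramer's rule gives
\begin{equation}\label{eq:cramer}
\det(V'V)\,\tr a=\tr\big(\adj(V'V)\,V'aV\big)\in\mathcal B .
\end{equation}
Every tuple in $\mathfrak R_n$ is irreducible, so at each point some choice of words makes both $V$ and $V'$ invertible. Thus no maximal ideal of $\mathcal O$ contains all the determinants $\det(V'V)$. By lying over, no maximal ideal of $\mathcal B$ contains them all either. So they generate the unit ideal of $\mathcal B$, and \eqref{eq:cramer} gives $\tr a\in\mathcal B$.
\end{proof}

This proves Theorem \ref{thm:main}.

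\begin{remark}
The modules $L$ are the induced modules of \cite[\S4.3]{CR}, so the isomorphism obtained here is the one in \cite[Theorem 6.2]{CR}. The consequences drawn there for irreducible representations and for the van Diejen system therefore apply to it unchanged.
\end{remark}

\begin{remark}
Genericity was used only to define $e$ and $e'$, to keep the eigenvalues displayed in each $\Lambda_i$ distinct, and in Lemma \ref{lem:det} with $\dim U\le2n$. For fixed $n$ these are finitely many inequalities, so the proof is valid on a non-empty Zariski open set of parameters.
\end{remark}

\end{document}
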